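\documentclass[twoside,12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{A short proof of a separation theorem for dense families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Search theory, separation, density increment}
\subjclass[2020]{90B40, 05D05}

\begin{document}

\begin{abstract}
Let $\F$ be a family of $\alpha2^n$ subsets of an $n$-element set, where
$0<\alpha<1/2$. L\'angi, Nasz\'odi, Pach, Tardos and T\'oth proved that all pairs
separated by $\F$ can be separated by
$\log n+O(\log\frac1\alpha\log\log\frac1\alpha)$ of its members. We give a short,
self-contained proof, which also covers their version for simultaneous separation
in several sets. It yields the stronger bound
$\lceil\log n\rceil+2.41\log\frac1\alpha$, whose second term is optimal up to a
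constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Two elements of a finite set $X$ are \emph{separated} by a set $A\subseteq X$ if
exactly one of them lies in $A$. They are separated by a family
$\F\subseteq2^X$ if they are separated by one of its members. We say that $\F$
\emph{separates} $Y\subseteq X$ if it separates any two distinct elements of $Y$.
The \emph{density} of $\F$ is $|\F|/2^{|X|}$. Logarithms are to base $2$ unless
another base is shown.

In search theory \cite{AW87}, one thinks of $X$ as a list of possible faults and
of $\F$ as the available tests, each reacting to some of the faults. Telling $n$
faults apart takes at least $\lceil\log n\rceil$ tests, and this many suffice
when every conceivable test is available. How many more are needed when only a
fraction $\alpha$ of them are?

L\'angi, Nasz\'odi, Pach, Tardos and T\'oth \cite{LNPTT} studied this question in
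the following setting, which we keep throughout. The set $X$ is the disjoint
union of $X_1,\ldots,X_k$, each of size at most $n$. Call a subfamily
$\G\subseteq\F$ \emph{sufficient} if any two elements of the same $X_i$ that are
separated by $\F$ are also separated by $\G$. They showed that a family of
density $\alpha>1/2$ has a sufficient subfamily of size at most
$\lceil\log n\rceil+1$ \cite[Theorems~1 and~2]{LNPTT}. Their main result
\cite[Theorem~3]{LNPTT} concerns smaller densities, and gives the bound
\begin{equation}\label{eq:old}
\lceil\log n\rceil+C\log\tfrac1\alpha\log\log\tfrac1\alpha
\end{equation}
with an absolute constant $C$. (The factor $\log\log\frac1\alpha$, which vanishes
at $\alpha=1/2$, is understood to be at least $1$.) They left open whether this
factor is needed. Our first theorem contains both bounds and shows that it is not.

\begin{thm}\label{thm:main}
Let $t\ge0$ be an integer. Every family $\F\subseteq2^X$ of density
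$\alpha>\frac12(\frac34)^t$ has a sufficient subfamily of size at most
$\lceil\log n\rceil+t+1$.

In particular, if $0<\alpha\le1/2$, there is a sufficient subfamily of size at
most
\[
\lceil\log n\rceil+\log_{4/3}\tfrac1\alpha\;\le\;
\lceil\log n\rceil+2.41\log\tfrac1\alpha .
\]
\end{thm}

It was observed in \cite{LNPTT} that an additional term of order
$\log\frac1\alpha$ cannot be avoided. A variant of the example given there yields
the next statement. Its case $s=1$ also shows that Theorem~\ref{thm:main} is
tight for $t=0$, which is the second part of \cite[Theorem~2]{LNPTT}.

\begin{thm}\label{thm:lower}
For all integers $n>s\ge1$, there are disjoint sets $X_1,X_2$ of size at most $n$
and a family $\F\subseteq2^{X_1\cup X_2}$ of density above $2^{-s}$, all of whose
sufficient subfamilies have at least $\lceil\log n\rceil+s$ members.
\end{thm}

The proof of \eqref{eq:old} in \cite{LNPTT} refines a partition of $X$ in four
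phases. It uses two coset arguments, a binomial tail estimate, and repeated
applications of a covering theorem of Brace and Daykin \cite{BD71}. We know of no
later proof. The proof below is a single induction, and it uses nothing beyond
counting and basic linear algebra.

Several ingredients have earlier sources. The base case of the induction, and the
passage from separating to spanning, are due to A.~M\'esz\'aros, whose argument
for $\alpha>1/2$ is presented in \cite{LNPTT}. Enlarging a set $F$ by one
translate at a time, using the subadditivity of $|(F+v)\setminus F|$, is the
method of Erd\H os and Heilbronn \cite{EH64} and Olson \cite{O68}; see also
\cite[\S1]{BF}. Lemma~\ref{lem:grow} is an instance of this method, in the spirit
of Freiman's theorem on sets with doubling below $3/2$ \cite{F73}. For $r=1$,
Proposition~\ref{prop:span} is a bound on the diameter of a dense Cayley graph, a
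subject treated in \cite{KL}. Completing a partial separating family by counting
classes is standard; see, for example, \cite[Lemma~1]{CGJSY}. The contribution of
this note is to reduce the separation problem, by adding the singletons and
passing to quotients, to the case treated by M\'esz\'aros.

Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:remark}, which is not needed for
either of them, shows that a known result in additive combinatorics lowers the
factor $2.41$ to $1+o(1)$ as $\alpha\to0$.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:lower}}\label{sec:proofs}

The plan is as follows. If a spanning set has density at most $1/2$, then
factoring out a suitable one of its members multiplies its density by at least
$4/3$. We repeat this until the density exceeds $1/2$, paying one set each time.
To make $\F$ a spanning set, we add the singletons, and at the end we exchange
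them for members of $\F$.

Below, $V$ is a finite vector space over $\mathbb F_2$. The density of
$F\subseteq V$ is $|F|/|V|$, and $F+F=\{x+y: x,y\in F\}$.

\begin{lemma}\label{lem:grow}
If $F$ spans $V$ and $0<|F|\le|V|/2$, then $|F\cup(F+f)|\ge\frac43|F|$ for some
$f\in F$.
\end{lemma}

\begin{proof}
Put $d(v)=|(F+v)\setminus F|/|F|$. Then $d(u+v)\le d(u)+d(v)$, because each point
of $(F+u+v)\setminus F$ lies in $(F+u+v)\setminus(F+u)$ or in $(F+u)\setminus F$.
Also, $(1-d(v))|F|$ counts the pairs $(x,y)\in F^2$ with $x+y=v$. Hence $d(v)<1$
exactly when $v\in F+F$, and $\sum_{v\in V}(1-d(v))=|F|$.

Suppose the lemma fails, so that $d<1/3$ on $F$. Then $d<2/3$ on $F+F$, and $d<1$
on $F+F+F$. Thus the nonempty set $F+F$ is closed under adding members of $F$.
As $F$ spans $V$, we get $F+F=V$, so $d<2/3$ everywhere. This gives the
contradiction
\[
|F|=\sum_{v\in V}(1-d(v))>\tfrac23|F|+\tfrac13|V\setminus F|\ge|F|.\qedhere
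\]
\end{proof}

\begin{prop}\label{prop:span}
Let $r,t\ge0$ be integers. If $F$ spans $V$ and has density above
$\frac12(\frac34)^t$, then every subspace $W$ of dimension at most $r$ lies in
the span of at most $r+t+1$ members of $F$.
\end{prop}

\begin{proof}
We use induction on $t$. Suppose first that the density exceeds $1/2$, as it does
when $t=0$. Then $F$ contains more than half of some coset of $W$. A proper
affine subspace of this coset contains at most half of its points, so $F$
contains an affine basis of the coset. This basis has at most $r+1$ members, and
their differences span $W$.

Otherwise $t\ge1$. Take $f$ from Lemma~\ref{lem:grow}, and let
$\pi\colon V\to V/\langle f\rangle$ be the quotient map. The set $\pi(F)$ spans
the quotient. Its preimage is $F\cup(F+f)$, so its density is above
$\frac12(\frac34)^{t-1}$. By induction, $\pi(W)$ lies in the span of the images
of at most $r+t$ members of $F$. These members and $f$ span a subspace containing
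$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
View $V=2^X$ as a vector space over $\mathbb F_2$, with symmetric difference as
addition. Let $r=\lceil\log n\rceil$. Label the elements of each $X_i$ by
distinct binary strings of length $r$, and let $B_j\subseteq X$ be the set of
elements whose $j$th digit is $1$. Then $\{B_1,\ldots,B_r\}$ separates every
$X_i$.

Let $\F^*$ consist of the members of $\F$ and all singletons. It spans $V$ and
has density at least $\alpha$. By Proposition~\ref{prop:span}, some
$\G^*\subseteq\F^*$ with $|\G^*|\le r+t+1$ has $B_1,\ldots,B_r$ in its span. The
sets that fail to separate a given pair form a subspace, so $\G^*$ separates
every $X_i$ as well.

It remains to replace the $s$ singletons in $\G^*\setminus\F$. Any family divides
$X$ into \emph{classes}, two elements being in the same class if they lie in the
same $X_i$ and the family does not separate them. The family $\G^*$ has $|X|$
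classes, and removing a singleton lowers the number of classes by at most one.
Therefore $\G=\G^*\cap\F$ has at least $|X|-s$ classes. As long as some member of
$\F$ splits a class of $\G$, add such a member to $\G$. Each step raises the
number of classes, so there are at most $s$ steps. The final family $\G$ is
sufficient, and $|\G|\le|\G^*|\le r+t+1$.

For the second assertion, take the least $t$ with $\alpha>\frac12(\frac34)^t$.
Then $t\ge1$ and $\alpha\le\frac12(\frac34)^{t-1}<(\frac34)^{t+1}$, so
$t+1<\log_{4/3}\frac1\alpha$. Finally, $1/\log\frac43<2.41$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $|X_1|=n$ and $|X_2|=s+1$. Let $\F$ consist of the one-element subsets of
$X_2$ and of all sets $A\subseteq X_1\cup X_2$ with
$A\cap X_2\in\{\emptyset,X_2\}$. This family has density above $2^{-s}$, and it
separates both $X_1$ and $X_2$. To separate $X_2$, a subfamily must contain at
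least $s$ of the one-element subsets of $X_2$. These are disjoint from $X_1$, so
separating $X_1$ takes at least $\lceil\log n\rceil$ further members.
\end{proof}

\section{A remark: The constant factor}\label{sec:remark}

The same induction shows that Theorem~\ref{thm:lower} is asymptotically tight, if
we allow one outside result. This is the Balog--Szemer\'edi--Gowers--Freiman
theorem, in the following form; see Green and Tao \cite[\S1]{GT09}.

\begin{thm}[see \cite{GT09}]\label{thm:bsg}
For every $\delta>0$ there is a $c\in(0,1)$ with the following property. If a
nonempty set $F\subseteq\mathbb F_2^N$ has at least $\delta|F|^3$ ordered
quadruples with sum zero, then there are a subspace $H$ and a vector $x$ with
$|H|\ge c|F|$ and $|F\cap(x+H)|\ge c|H|$.
\end{thm}

\begin{prop}\label{prop:sharp}
For every $0<\varepsilon<1$ there is a $K=K(\varepsilon)$ such that every family
$\F\subseteq2^X$ of density at least $\alpha>0$ has a sufficient subfamily of
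size at most
\[
\lceil\log n\rceil+\frac{\log(1/\alpha)}{\log(2-\varepsilon)}+K.
\]
\end{prop}

\begin{proof}
Let $c$ be given by Theorem~\ref{thm:bsg} for $\delta=\varepsilon^2$. Fix an
integer $t\ge0$ with $c>\frac12(\frac34)^t$, and put $K=\log(1/c)+t+1$. We claim
that if $F$ spans $V$ and has density at least $\alpha$, then every subspace $W$
of dimension at most $r$ lies in the span of at most
$r+\log(1/\alpha)/\log(2-\varepsilon)+K$ members of $F$. Using this claim in
place of Proposition~\ref{prop:span} in the proof of Theorem~\ref{thm:main} gives
the result.

We prove the claim by induction on $\dim V$. If
$|F\cap(F+f)|\le\varepsilon|F|$ for some $f\in F$, then $f\ne0$, and the image of
$F$ in $V/\langle f\rangle$ has density at least $(2-\varepsilon)\alpha$. The
bound for this quotient is smaller by one, so we apply the induction hypothesis
there and add $f$.

Otherwise, the number of quadruples in $F$ with sum zero is
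$\sum_{v\in V}|F\cap(F+v)|^2\ge\varepsilon^2|F|^3$. Take $H$ and $x$ from
Theorem~\ref{thm:bsg}. The codimension $h$ of $H$ is at most
$\log(1/\alpha)+\log(1/c)$. Since $F$ spans $V$, some $h$ members of $F$ span a
complement $U$ of $H$. The coset $x+H$ maps bijectively onto $V/U$, so the image
of $F$ in $V/U$ has density at least $c$. By Proposition~\ref{prop:span} applied
in $V/U$, the subspace $W$ lies in the span of these $h$ members and at most
$r+t+1$ others. The total is at most $r+\log(1/\alpha)+K$, which proves the claim
because $\log(2-\varepsilon)<1$.
\end{proof}

\end{document}
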